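\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\tG}{\widetilde G}
\newcommand{\tT}{\widetilde T}
\newcommand{\tN}{\widetilde N}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Essential dimension of adjoint $E_6$]{The Cayley plane and the
essential dimension of adjoint groups of type $E_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The essential dimension of the split adjoint group of type $E_6$ is the
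number of parameters needed to define an arbitrary Lie algebra of inner
type $E_6$. The published bounds place it between $12$ and $65$.

It is proved here that it is at most $40$, over any field of
characteristic $\ne 2,3$, and that $56$ parameters suffice for all Lie
algebras of type $E_6$, inner or outer. The proof separates the
$2$-primary and the $3$-primary parts of a torsor under a maximal torus,
and parametrizes the former by the Cayley plane.
\end{abstract}

\maketitle

\section*{Introduction}

The essential dimension $\ed_k(H)$ of an algebraic group $H$ over a field
$k$ is the least integer $d$ such that every $H$-torsor, over any
extension $K$ of $k$, is defined over a subfield of $K$ of transcendence
degree at most $d$ over $k$. Its computation for the exceptional groups
has been a standing problem since the work of Reichstein \cite{Rei00}
(see the survey \cite{Mer13}).

For the group of type $F_4$, and for the simply connected groups of types
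$E_6$ and $E_7$, the representations of dimensions $26$, $27$ and $56$
lead to upper bounds which are close to the lower ones (see \cite{Mac14}
and the introduction of \cite{GG16}). The adjoint group of type $E_6$ has
no such small representation. The upper bound on record for it comes from
the general estimate $\dim H-2\rank H-1$ for adjoint groups, due to Lemire
\cite{Lem04} in characteristic $0$, and to Garibaldi and Guralnick
\cite{GG16} over algebraically closed fields of any characteristic. It is
obtained from the action of the normalizer of a maximal torus on the
projectivized sum of the root spaces, and its value is $72-1-6=65$.

Recently Gu, Ofek and Yu \cite{GOY26} have completed the computation of
the essential $p$-dimension of the split simple groups, in characteristic
$\ne p$. For the adjoint group of type $E_6$ the values are $3$ for $p=2$
and $12$ for $p=3$. These are lower bounds for the essential dimension.
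They give no upper bound, because they allow field extensions of degree
prime to $p$.

The purpose of this paper is to prove that the split adjoint group $G$ of
type $E_6$ satisfies
\[
 \ed_k(G)\le 40,\qquad \ed_k(\Aut G)\le 56 .
\]
The exact values are not determined here, and remain open.

Two of the ideas used are borrowed from the theory of central simple
algebras. One is primary decomposition, which bounds the essential
dimension of $\mathrm{PGL}_n$ for composite $n$ (see \cite{Rei00},
\cite{Bae26}). The other is the use of a skew-symmetric lattice for
classes of odd order, which underlies the bound of Lorenz, Reichstein,
Rowen and Saltman \cite{LRRS03} for $\mathrm{PGL}_n$ with $n$ odd. A
$G$-torsor has no primary decomposition, but it acquires one after a
maximal torus is chosen. The new point is that the $2$-primary part then
defines an \emph{isotropic} group of type $E_6$, even when the original
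group is anisotropic. Hence this part can be parametrized by a projective
homogeneous variety of dimension $16$ instead of a linear representation.

Section 1 treats the classes of odd order in the cohomology of a maximal
torus, which depend on at most $30$ parameters. Section 2 studies the
action of the normalizer of the torus on the Cayley plane, and the
rational points of the twisted forms of this variety. Both ingredients are
combined in Section 3 to obtain the bounds above.

\smallskip

\emph{In all that follows, $k$ is a field of characteristic $\ne 2,3$, and
all other fields are extensions of $k$.}

\bigskip

\section{Maximal tori and classes of odd order}

Let $G$ be the split adjoint group of type $E_6$ over $k$, let $T$ be a
split maximal torus, $N$ its normalizer and $W=N/T$ the Weyl group. The
character group of $T$ is the root lattice $\Lambda$. It contains the set
$\Phi$ of the $72$ roots, and its scalar product is normalized by
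$(\alpha,\alpha)=2$ for $\alpha\in\Phi$. A pinning lifts the symmetry of
the Dynkin diagram to $G$, and gives the groups
\[
 G^+=G\rtimes\bZ/2=\Aut G,\qquad N^+=N\rtimes\bZ/2,\qquad
 W^+=N^+/T=\Aut\Phi .
\]
The corresponding objects for the simply connected cover will be denoted
by $\tG$, $\tT$, $\tN$, $\tG^+$ and $\tN^+$.

The conventions for Galois cohomology are those of \cite{Ser97}. If $H$
acts on a quasi-projective variety $Y$ and $a\in Z^1(K,H)$, the twisted
variety is written ${}_aY$. Its $K$-points are the $y\in Y(K_s)$ such that
$a_\sigma\sigma(y)=y$ for all $\sigma\in\Gal(K_s/K)$. A class in
$H^1(K,H)$ is \emph{defined over} a subfield $K_0$ if it lies in the image
of $H^1(K_0,H)$.

Any $W^+$-lattice $M$ is the character group of a split torus $D(M)$ with
an action of $W^+$. For $w\in Z^1(K,W^+)$, the twisted torus will be
denoted by $D(M)_w$. In particular, $T_w=D(\Lambda)_w$.

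Let $P$ be the permutation lattice with basis $\{e_\alpha:\alpha\in\Phi\}$,
and consider the equivariant surjection
\[
 \pi:P\longrightarrow\Lambda,\qquad e_\alpha\mapsto\alpha .
\]
The torus $D(P)_w$ is quasi-trivial, so Shapiro's Lemma and Hilbert's
Theorem 90 give
\begin{equation}\label{eq:h90}
 H^1\bigl(K,D(P)_w\bigr)=0 .
\end{equation}

\begin{lemma}\label{le:24}
For any $w\in Z^1(K,W^+)$, the group $H^1(K,T_w)$ is annihilated by $24$.
\end{lemma}
\begin{proof}
The map $\iota:\Lambda\to P$,
$\lambda\mapsto\sum_{\alpha\in\Phi}(\lambda,\alpha)e_\alpha$, is
equivariant. Since $W$ acts absolutely irreducibly on
$\Lambda\otimes\mathbb Q$, the endomorphism $\pi\iota$ is a scalar. Its
trace is $\sum_{\alpha\in\Phi}(\alpha,\alpha)=144$, so $\pi\iota=24$.
Hence the $24$th power map of $T_w$ factors through $D(P)_w$, and
\eqref{eq:h90} applies.
\end{proof}

Now let $P^-$ be the sublattice of $P$ spanned by the elements
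$e_\alpha-e_{-\alpha}$. It has rank $36$, and
$\pi(e_\alpha-e_{-\alpha})=2\alpha$. Therefore
$\varphi=\frac12\pi\vert_{P^-}$ maps $P^-$ onto $\Lambda$, and there is an
exact sequence of $W^+$-lattices
\begin{equation}\label{eq:lattices}
 0\longrightarrow R\longrightarrow P^-
 \overset{\varphi}{\longrightarrow}\Lambda\longrightarrow 0,
 \qquad \rank R=30 .
\end{equation}

\begin{proposition}\label{pr:odd}
Let $K/K_1$ be a field extension, let $w\in Z^1(K_1,W^+)$, and let
$\xi\in H^1(K,T_w)$ be a class of odd order. Then $\xi$ is defined over a
field $K_2$ with $K_1\subseteq K_2\subseteq K$ and
$\trdeg_{K_1}K_2\le 30$.
\end{proposition}
\begin{proof}
The sequence \eqref{eq:lattices} gives an exact sequence of tori over
$K_1$:
\[
 1\longrightarrow T_w\overset{i}{\longrightarrow}D(P^-)_w
 \longrightarrow D(R)_w\longrightarrow 1 .
\]
As $2\varphi$ factors through $P$, the homomorphism $t\mapsto i(t)^2$
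factors through $D(P)_w$. Thus $2\,i_*(\xi)=0$ by \eqref{eq:h90}, and
$i_*(\xi)=0$ because $\xi$ has odd order. It follows that $\xi$ is the
image of a point $y\in D(R)_w(K)$ under the connecting map. The
coordinates of $y$ generate over $K_1$ a subfield $K_2$ of $K$ of
transcendence degree at most $\dim D(R)_w=30$. The connecting map commutes
with extension of scalars, so $\xi$ is defined over $K_2$.
\end{proof}

\bigskip

\section{The Cayley plane and its twisted forms}

Let $V$ be the split Albert algebra over $k$. The group $\tG$ is the group
of isometries of its cubic norm (see \cite[Chapter 7]{SV00}). The
\emph{Cayley plane} $X\subseteq\bP(V)$ is the singular locus of the cubic
hypersurface defined by the norm. Its points are the lines spanned by the
elements of rank one. It is the closed orbit of $G$ in $\bP(V)$, and it is
identified with the variety of maximal parabolic subgroups attached to the
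simple root $\alpha_1$ (in Bourbaki's numbering). It has dimension $16$,
it spans $\bP(V)$, and its Picard group is generated by the class of a
hyperplane section.

Let $X'$ be the variety of maximal parabolic subgroups attached to
$\alpha_6$. The outer automorphisms of $G$ interchange $X$ and $X'$, so
$G^+$ acts on the $32$-dimensional variety
\[
 X^+=X\times X' .
\]

The torus $\tT$ has $27$ weights on $V$, each of multiplicity one, and
their differences span $\Lambda$. The triples of weights with sum zero
correspond to the $45$ tritangent planes of a cubic surface. Each weight
lies in five of these triples, and two different triples have at most one
weight in common. (The quotient of $X$ by the torus was studied by
Serganova and Skorobogatov \cite{SS07}, in connection with these
surfaces.)

\begin{proposition}\label{pr:free}
The actions of $N$ on $X$ and of $N^+$ on $X^+$ are generically free.
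\end{proposition}
\begin{proof}
We may assume that $k$ is algebraically closed. Let $x_\mu$ be the
coordinates relative to a basis of weight vectors of $V$, and let
$X^\circ$ be the dense open subset of $X$ where none of them vanishes. It
is stable under $N$. The scheme-theoretic stabilizer in $T$ of a point of
$X^\circ$ is the intersection of the kernels of the differences of
weights, so it is trivial.

The group $W$ acts on the $T$-invariant regular functions on $X^\circ$.
Let us check that this action is faithful. Let $H_\mu$ be the divisor
$x_\mu=0$ on $X$. It is a prime divisor, because its class is the ample
generator of the Picard group. The $H_\mu$ are distinct, because $X$ spans
$\bP(V)$, and an element of $N$ with image $w\in W$ takes $H_\mu$ to
$H_{w\mu}$. Given a triple $\{\lambda,\mu,\nu\}$ with sum zero, take
another one $\{\lambda,\mu',\nu'\}$ containing $\lambda$. Then
$\mu+\nu=\mu'+\nu'$, so that
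\begin{equation}\label{eq:f}
 f=\frac{x_\mu x_\nu}{x_{\mu'}x_{\nu'}}
\end{equation}
is $T$-invariant. The four weights involved are distinct, so the divisor
of zeros of $f$ is $H_\mu+H_\nu$. Hence, if $w$ fixes all the invariant
functions, it preserves the set $\{\mu,\nu\}$. For a given $\mu$ this
holds for ten different weights $\nu$, and therefore $w\mu=\mu$. Thus $w$
fixes every weight, and $w=1$.

For each $w\ne1$ in $W$, choose an invariant function $f_w$ with
$w\cdot f_w\ne f_w$. On the dense open subset of $X^\circ$ where none of
the functions $w\cdot f_w-f_w$ vanishes, the stabilizers in $N$ are
contained in $T$, so they are trivial. This proves the first assertion.

For the second, $T$ acts freely on $X^\circ\times X'$, and $W$ acts
faithfully on the $T$-invariant rational functions which depend only on
the first factor. An element of $W^+\setminus W$ takes the nonconstant
function \eqref{eq:f} to a function which depends only on the second
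factor, so it does not fix it. Hence $W^+$ acts faithfully on the
$T$-invariant rational functions on $X^+$, and the same argument applies.
\end{proof}

If $m\in Z^1(K,N^+)$, let $F_m$ denote the extension of $K$, of degree $1$
or $2$, fixed by the kernel of the image of $m$ in $Z^1(K,\bZ/2)$. Over
$F_m$ the cocycle takes values in $N$, so the variety ${}_mX$ is defined
over $F_m$.

\begin{corollary}\label{co:descent}
Let $K$ be an infinite field and let $m\in Z^1(K,N^+)$ be such that
${}_mX$ has an $F_m$-point.
\begin{enumerate}
\item[(i)] If $F_m=K$, the class of $m$ in $H^1(K,N)$ is defined over a
subfield of transcendence degree at most $10$ over $k$.
\item[(ii)] If $F_m\ne K$, the class of $m$ in $H^1(K,N^+)$ is defined
over a subfield of transcendence degree at most $26$ over $k$.
\end{enumerate}
\end{corollary}
\begin{proof}
A projective homogeneous variety with a rational point contains an open
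subset isomorphic to an affine space, namely the orbit of this point under
the unipotent radical of an opposite parabolic subgroup. Hence in case (i)
the $K$-points are dense in ${}_mX$.

By Proposition \ref{pr:free} and \cite[Theorem 4.7]{BF03}, there is an
$N$-stable dense open subset $U$ of $X$ which is the total space of an
$N$-torsor $q:U\to B$. Here $\dim B=16-6=10$. Take a $K$-point of ${}_mU$,
that is, a point $x\in U(K_s)$ with $m_\sigma\sigma(x)=x$ for all
$\sigma$. Then $q(x)\in B(K)$, and the fibre of $q$ over this point is the
torsor given by $m$. So this torsor is defined over the residue field of
the image of $q(x):\operatorname{Spec}K\to B$, which proves (i).

In case (ii), ${}_mX^+$ is the Weil restriction $R_{F_m/K}({}_mX)$. It
again contains an affine space as an open subset, so its $K$-points are
dense. The argument above, applied to $N^+$ and $X^+$, gives the bound
$32-6=26$.
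\end{proof}

\medskip

To find rational points, the following known facts will be used:
\begin{enumerate}
\item[(a)] The twist of the norm of $V$ by a cocycle in $Z^1(F,\tG)$ is a
scalar multiple of the norm of an Albert algebra over $F$. This expresses
the surjectivity of $H^1(F,\Aut(V)\times\mu_3)\to H^1(F,\tG)$
\cite[\S3]{Gar01}.
\item[(b)] Every Albert algebra $J$ over $F$ has an invariant
$g_3(J)\in H^3(F,\bZ/3)$, which commutes with extension of scalars and
vanishes if and only if $J$ is not a division algebra (\cite{Ros91},
\cite[\S40]{KMRT98}).
\item[(c)] An Albert algebra is a division algebra if and only if its norm
is anisotropic. Otherwise it contains a primitive idempotent, which is an
element of rank one \cite[Chapter 5]{SV00}.
\end{enumerate}

\begin{proposition}\label{pr:point}
Let $a\in Z^1(F,\tG)$ be a cocycle which becomes trivial over a finite
separable extension $E/F$ of degree prime to $3$. Then ${}_aX$ has an
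$F$-point.
\end{proposition}
\begin{proof}
By (a), ${}_aX$ is the singular locus of the cubic hypersurface defined by
the norm of an Albert algebra $J$. This norm is isotropic over $E$, so
$g_3(J)$ vanishes over $E$ by (b) and (c). Corestriction gives
$[E:F]\,g_3(J)=0$, whence $g_3(J)=0$. By (b) and (c) again, $J$ contains
an element of rank one, and this is an $F$-point of ${}_aX$.
\end{proof}

\bigskip

\section{Bounds for the essential dimension}

The cocycles in $N^+$ with a given image $w$ in $W^+$ differ from one
another by cocycles in $T_w$. In order to speak of their primary parts, an
origin has to be chosen among them. A suitable one is provided by the
following theorem of Gille \cite{Gil04} and Raghunathan \cite{Rag04}.

\begin{theorem}[Gille, Raghunathan]\label{th:GR}
Let $H$ be a quasi-split semisimple group over a field $K$, and let $S$ be
a maximal torus of a Borel subgroup of $H$. Every class in
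$H^1\bigl(K,N_H(S)/S\bigr)$ is the image of a class in
$H^1\bigl(K,N_H(S)\bigr)$ which becomes trivial in $H^1(K,H)$.
\end{theorem}

The decomposition announced in the Introduction can now be proved.

\begin{proposition}\label{pr:decomposition}
Let $z\in Z^1(K,N^+)$, with image $w\in Z^1(K,W^+)$. Then there are
cocycles $u\in Z^1(K,T_w)$ and $m\in Z^1(K,N^+)$ such that:
\begin{enumerate}
\item[(i)] $z_\sigma=u_\sigma m_\sigma$ for any $\sigma\in\Gal(K_s/K)$,
\item[(ii)] $3[u]=0$ in $H^1(K,T_w)$,
\item[(iii)] ${}_mX$ has an $F_m$-point.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\chi\in Z^1(K,\bZ/2)$ be the image of $z$, and let $F=F_z$. Apply
Theorem \ref{th:GR} to the quasi-split group ${}_\chi\tG$. After
untwisting, it gives a cocycle $n\in Z^1(K,\tN^+)$ which is cohomologous
to $\chi$ by means of an element of $\tG(K_s)$, and whose image in $W^+$
is cohomologous to $w$ by means of an element of $W$. Since
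$\tN(K_s)\to W$ is onto, $n$ may be chosen so that its image is exactly
$w$. Over $F$, the cocycle $n$ takes values in $\tN$ and its class in
$H^1(F,\tG)$ is trivial.

Let $p:\tG^+\to G^+$ be the natural map. As $z$ and $p(n)$ have the same
image in $W^+$,
\[
 z_\sigma=t_\sigma\,p(n_\sigma)
\]
for a cocycle $t\in Z^1(K,T_w)$, and $24[t]=0$ by Lemma \ref{le:24}.

The kernel of $p$ is $\mu_3$, so there is a $W^+$-equivariant homomorphism
$c:T\to\tT$ with $p(c(x))=x^3$. Put
\[
 s_\sigma=c(t_\sigma^3),\qquad a_\sigma=s_\sigma n_\sigma,\qquad
 m_\sigma=p(a_\sigma)=t_\sigma^9\,p(n_\sigma),\qquad
 u_\sigma=t_\sigma^{-8}.
\]
Then $s\in Z^1(K,\tT_w)$ and $u\in Z^1(K,T_w)$, and hence
$a\in Z^1(K,\tN^+)$ and $m\in Z^1(K,N^+)$. Assertions (i) and (ii) are
clear, and $F_m=F$.

Moreover, $8[s]=c_*(24[t])=0$. Therefore the class of $s$ over $F$ comes
from a torsor under the $8$-torsion subgroup of $\tT_w$. This torsor is a
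finite \'etale $F$-scheme of degree $8^6$, so one of its closed points has
a residue field $E$ of degree prime to $3$ over $F$. Over $E$ the cocycle
$s$ is a coboundary, so $a$ is cohomologous to $n$, and its class in
$H^1(E,\tG)$ is trivial. Now Proposition \ref{pr:point} shows that
${}_mX={}_aX$ has an $F$-point, which is (iii).
\end{proof}

\begin{theorem}\label{th:main}
Let $G$ be the split adjoint group of type $E_6$ over a field $k$ of
characteristic $\ne2,3$. Then
\[
 \ed_k(G)\le\ed_k(N)\le 40,\qquad
 \ed_k(\Aut G)\le\ed_k(N^+)\le 56 .
\]
\end{theorem}
\begin{proof}
The variety of maximal tori of $G$ is $G/N=G^+/N^+$, and every form of $G$
over a field has a maximal torus defined over that field. Hence the maps
$H^1(K,N)\to H^1(K,G)$ and $H^1(K,N^+)\to H^1(K,G^+)$ are surjective
\cite[I, \S5.4]{Ser97}. This gives the first inequality in each pair.

Let $z\in Z^1(K,N^+)$. There is nothing to prove if $K$ is finite, so
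assume it is infinite. If $z$ takes values in $N$, put $H=N$ and $d=10$.
Otherwise put $H=N^+$ and $d=26$. It is enough to show that the class of
$z$ in $H^1(K,H)$ is defined over a subfield of transcendence degree at
most $d+30$ over $k$.

Write $z=um$ as in Proposition \ref{pr:decomposition}. The cocycle $m$
takes values in $H$. By Corollary \ref{co:descent}, there are a subfield
$K_1$ of $K$ with $\trdeg_kK_1\le d$, a cocycle $m'\in Z^1(K_1,H)$ and an
element $h\in H(K_s)$ such that
\[
 m'_\sigma=h^{-1}m_\sigma\,\sigma(h)
\]
for any $\sigma\in\Gal(K_s/K)$. Let $w'\in Z^1(K_1,W^+)$ be the image of
$m'$. Then $z$ is cohomologous to $u'm'$, where $u'_\sigma=h^{-1}u_\sigma h$.
Conjugation by $h^{-1}$ is an isomorphism $T_w\to T_{w'}$ defined over
$K$, so $u'\in Z^1(K,T_{w'})$ and $3[u']=0$.

By Proposition \ref{pr:odd}, there are a field $K_2$ between $K_1$ and $K$
with $\trdeg_{K_1}K_2\le30$, a cocycle $u''\in Z^1(K_2,T_{w'})$ and an
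element $x\in T(K_s)$ such that
\[
 u'_\sigma=x^{-1}u''_\sigma\,m'_\sigma\,\sigma(x)\,(m'_\sigma)^{-1}
\]
for any $\sigma\in\Gal(K_s/K)$. That is,
$u'_\sigma m'_\sigma=x^{-1}(u''_\sigma m'_\sigma)\sigma(x)$. Hence the
class of $z$ is the image of the class of $u''m'\in Z^1(K_2,H)$, and
$\trdeg_kK_2\le d+30$.
\end{proof}

In characteristic $\ne2,3$, the automorphism group scheme of the split
simple Lie algebra of type $E_6$ is $G^+$, and its inner forms are those
given by $G$-torsors. Therefore:

\begin{corollary}
Every central simple Lie algebra of type $E_6$ over an extension $K$ of
$k$ has a basis whose structure constants generate a field of
transcendence degree at most $56$ over $k$. If the Lie algebra is of inner
type, then $56$ may be replaced by $40$.
\end{corollary}

Together with the equality $\ed_k(G;3)=12$ of \cite[Theorem 1.1]{GOY26},
Theorem \ref{th:main} gives:

\begin{corollary}
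The split adjoint group of type $E_6$ satisfies $12\le\ed_k(G)\le40$.
\end{corollary}

\begin{remark*}
The extension $E$ in the proof of Proposition \ref{pr:decomposition}
serves only to show that $g_3$ vanishes. The point of the Cayley plane is
obtained over $F$ itself, and this is why Theorem \ref{th:main} bounds the
essential dimension and not just an essential $p$-dimension. The argument
does not carry over to $E_7$ and $E_8$. For these types there are groups
which remain anisotropic over every extension of odd degree, so the
$2$-primary part need not give a point on any variety of proper parabolic
subgroups.
\end{remark*}

\bigskip

\end{document}
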